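# The complexity of posterior sampling for Bayesian probit linear mixed models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the cost of posterior sampling grows with the size of a probit linear mixed model that has $r$ unknown variance components. We first show that the block Gibbs sampler and its Haar PX-DA version can need exponentially many iterations. This happens in a two-way random effects model, from a warm start, with data drawn from the model. We then introduce an annealed update of the variance components, built from the same conditional distributions, and prove an explicit spectral gap bound that holds for general designs and responses. Under the usual overlap conditions, a posterior draw costs $n^{r/2+O(1)}$ operations for polynomially conditioned data sets of size $n$. Finally, we show that the term $r/2$ in the exponent is optimal. For $r\ge5$, no algorithm runs in time $n^{r/2-\epsilon}$ unless the randomized strong exponential time hypothesis fails.

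***Key words:*** Annealing, Convergence complexity, Data augmentation, GLMM, Mixing time, Spectral gap, Variance components

## 1 Introduction

Generalized linear mixed models (GLMMs) describe responses that are dependent because they share subjects, items or sites. For binary responses $Y_1,\dots,Y_n$, the probit linear mixed model takes the $Y_i$ to be conditionally independent, with

$$P(Y_i=1\mid\beta,u)=\Phi(x_i^T\beta+z_i^Tu),\qquad u_j\mid\tau\overset{\text{ind}}{\sim}N(0,\tau_j^{-1}I_{q_j}),\quad j=1,\dots,r. \tag{1}$$

Here $\beta\in\mathbb R^p$, $u=(u_1,\dots,u_r)\in\mathbb R^q$ and $q=q_1+\dots+q_r$. As in Wang and Roy (2018), $\beta$ has a flat prior, and the precisions have independent, possibly improper, priors proportional to $\tau_j^{a_j-1}e^{-b_j\tau_j}$ with $b_j\ge0$.

Let $X$ and $Z=(Z_1,\dots,Z_r)$ be the design matrices, and put

$$W=(X,Z),\qquad \eta=(\beta,u),\qquad \alpha_j=a_j+q_j/2,\qquad N=n+p+q.$$

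A star on a design matrix means that the rows with $y_i=1$ have been multiplied by $-1$. The likelihood is then $\ell(\eta)=\prod_i\Phi(-(W^*\eta)_i)$. With $s_j=\log\tau_j$, the posterior density of $(\eta,s)$ is proportional to

$$f_s(\eta)=\ell(\eta)\prod_{j=1}^r\exp\{\alpha_js_j-e^{s_j}(b_j+|u_j|^2/2)\}. \tag{2}$$

We write $\Pi$ for posterior probability, $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $x_+$ for the coordinatewise positive part.

The block Gibbs sampler of Wang and Roy (2018) uses the data augmentation (DA) of Albert and Chib (1993). Let $D=\oplus_j\tau_jI_{q_j}$ and $\Sigma=W^TW+(0_{p\times p}\oplus D)$. One iteration makes the draws

$$\tau_j\sim\text{Gamma}(\alpha_j,\ b_j+|u_j|^2/2),\quad j=1,\dots,r, \tag{3}$$

$$v\sim N(W\eta,I_n)\text{ truncated to the signs given by }y,\qquad \eta\sim N(\Sigma^{-1}W^Tv,\Sigma^{-1}). \tag{4}$$

Its Haar parameter-expanded (PX-DA) version rescales $v$ between the two draws in (4). We call (4) a *sweep*.

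Wang and Roy (2018) gave conditions under which both chains are geometrically ergodic, building on Roy and Hobert (2007) and Román and Hobert (2012). Such results concern one fixed data set, and they leave open whether the running time is polynomial in its size.

Quantitative bounds have since been obtained in two settings. The first is that of known variance components, where the posterior is log-concave. See Qin and Hobert (2019), Lee and Zhang (2024) and Ascolani and Zanella (2026) for probit regression, and Papaspiliopoulos et al. (2020) for Gaussian crossed effects. The second allows unknown hyperparameters, but requires conditionally independent groups and uses large-sample arguments (Jin and Hobert, 2021; Ascolani and Zanella, 2024; Ascolani et al., 2024). For scale mixtures of log-concave laws, Qin (2026) bounds mixing times in terms of the isoperimetric constant of the log scale, which must then be controlled separately. We know of no polynomial bound for (2) with a general design, and of no lower bound that applies to all algorithms.

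We make three contributions.

1. The existing samplers do not have polynomial mixing time, even when the model is correct (Theorem 1).
2. Replacing (3) by an annealed move gives a chain with an explicit polynomial spectral gap for fixed $r$ (Theorem 2). Under the overlap conditions of Wang and Roy, its cost is $\sqrt{q_1\cdots q_r}$ times a polynomial whose degree does not depend on $r$ (Corollary 1).
3. Under a standard complexity hypothesis, no algorithm improves on the resulting exponent $r/2$ (Theorem 3).

Section 2 introduces the measures of overlap on which our bounds depend. Sections 3, 4 and 5 present the three results, and Section 6 discusses their limits. The proofs of the main results are collected in the appendices.

## 2 Overlap conditions

Throughout, we assume that every $\alpha_j$ is positive, that $X$ has full column rank, and that

$$\delta_X=\inf_{\beta\ne0}\frac{|(X^*\beta)_+|}{|X\beta|}>0.$$

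These assumptions are necessary for posterior propriety. If $\alpha_j\le0$, the integral of (2) over $s_j$ diverges. If $X^*\beta_0\le0$ for some $\beta_0\neq0$, then $\ell$ is nondecreasing in the direction $\beta_0$, and the integral over $\beta$ diverges.

Some of our statements use one of two stronger conditions.

**(O1)** $\delta=\min_{|\eta|=1}|(W^*\eta)_+|$ is positive.

The second condition is for *random-intercept designs*. In these, the first column of $X$ is $1_n$ and each $Z_j$ is the indicator matrix of a factor with $q_j$ levels. Let $\tilde W$ be $W$ without the first column of each $Z_j$. Form $\tilde\eta$ from $\eta$ by adding $\sum_ju_{j1}$ to the intercept and replacing $u_j$ by the differences $u_{jk}-u_{j1}$, $k\geq 2$. Then $\tilde W\tilde\eta=W\eta$.

**(O2)** The design is a random-intercept design, every $\alpha_j>1/2$, and $\delta=\min_{|\tilde\eta|=1}|(\tilde W^*\tilde\eta)_+|$ is positive.

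By Stiemke's lemma, (O1) restates conditions A1–A2 of Wang and Roy (2018), and (O2) restates their conditions B2–B4. Under (O2), put $S_j=\sum_k(u_{jk}-\bar u_j)^2$, which is a function of $\tilde\eta$ and is at most $|\tilde\eta|^2$. Integrating $u_{11},\dots,u_{r1}$ out of (2) gives

$$\tau_j\mid\tilde\eta\sim\text{Gamma}(\alpha_j-\tfrac12,\ b_j+S_j/2),\qquad \pi(\tilde\eta)\propto\ell\prod_j(b_j+S_j/2)^{-\alpha_j+1/2}. \tag{5}$$

The conditioning of the problem will enter through

$$\kappa(s)=\sup_{\eta\ne0}\frac{\eta^T\Sigma\eta}{G_s(\eta)}\ \ge1,\qquad G_s(\eta)=|(W^*\eta)_+|^2+u^TDu .$$

It satisfies

$$\kappa(s)\le1+\delta_X^{-2}\Big(1+\frac{4\|Z\|^2}{\min_j\tau_j}\Big),\qquad\text{and, under (O1) or (O2),}\qquad \kappa(s)\le1+\frac{\|W\|^2}{\delta^2}. \tag{6}$$

For the first bound, note that $|X\beta|\le\delta_X^{-1}(|(W^*\eta)_+|+|Zu|)$. Hence $|W\eta|\le\delta_X^{-1}(|(W^*\eta)_+|+2|Zu|)$, and the Cauchy–Schwarz inequality applies. The second follows from $|W\eta|\le\|W\|\delta^{-1}|(W^*\eta)_+|$.

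## 3 Exponentially slow convergence of the block Gibbs sampler

Consider the two-way random effects model with an intercept and no other covariates. An observation at level $k$ of the first factor and level $l$ of the second has success probability $\Phi(\beta+u_{1k}+u_{2l})$. Write $\sigma_j=\tau_j^{-1/2}$.

Each factor has two common levels, labelled 1 and 2, and many rare levels, each observed once. We write $*$ for a rare level. The design consists of $n=7m$ observations, $m$ of each of the types

$$(1,1),\quad(2,2),\quad(1,*),\quad(2,*),\quad(*,1),\quad(*,2),\quad(*,*).$$

It does not depend on the true parameter.

**Theorem 1.** *Fix $a_j,b_j>0$ and any true values $\beta^\circ\ne0$, $\sigma_1^\circ>0$, $\sigma_2^\circ>0$. Let*

$$I_1=\{0.9<\sigma_1/\sigma_1^\circ<1.1\},\qquad I_2=\{9<\sigma_1/\sigma_1^\circ<11\}.$$

*There is a constant $c>0$ such that, for all large $n$, the following hold with probability at least $c$ when the data are drawn from the model.*

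1. *The posterior is proper, $\Pi(I_1)\ge c$, $\Pi(I_2)\ge c$ and $\Pi(I_1\cup I_2)\ge1-e^{-cn}$.*
2. *For $k=1,2$, start the block Gibbs sampler or its Haar PX-DA version from $\Pi(\cdot\mid I_k)$. The probability that the chain leaves $I_k$ during its first $e^{cn}$ iterations is at most $e^{-cn}$.*

Appendix A contains the proof. The starting laws have density at most $1/c$ with respect to the posterior, so they are warm starts. Even a stationary run will, with high probability, estimate $\Pi(I_1)$ as exactly 0 or 1 and report a Monte Carlo standard error of zero.

**Remark 1.** Liu and Hodges (2003) found bimodality in the balanced Gaussian one-way model, where it comes from conflict between the prior and the data. The mechanism here is different. Integrating out a random effect shrinks the linear predictor (Zeger et al., 1988). Comparing the shrinkage across types of observation leads to a quadratic equation for the variance components, and both of its roots can be admissible. Levels observed once violate (O2), but Theorem 2 below covers such designs.

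## 4 An annealed block Gibbs sampler

Let $\pi_s(\eta)\propto f_s(\eta)$ be the conditional posterior of $\eta$, and let $K_s$ be the Markov kernel of one sweep at fixed $s$. Choose a box $B=\prod_j[s_j^-,s_j^+]$ with side lengths $R_j$, and put $R=\max(1,R_1,\dots,R_r)$. Let $\pi_B$ be the density (2) restricted to $s\in B$ and normalized. When the posterior is proper, its total variation distance from $\pi_B$ is $\Pi(s\notin B)$.

**Algorithm 1** (one iteration from $(\eta,s)$, with an integer parameter $T\geq2$). With probability $1/2$, keep $s$ and apply $T$ sweeps $K_s$ to $\eta$. Otherwise:

1. Draw $s'$ uniformly from $B$, and put $s^{(k)}=s+(k/T)(s'-s)$ for $k=0,\dots,T$.
2. Set $\eta^{(0)}=\eta$, and draw $\eta^{(k)}\sim K_{s^{(k)}}(\eta^{(k-1)},\cdot)$ for $k=1,\dots,T-1$.
3. Move to $(\eta^{(T-1)},s')$ with probability
$$\min\Big\{1,\ \prod_{k=0}^{T-1}\frac{f_{s^{(k+1)}}(\eta^{(k)})}{f_{s^{(k)}}(\eta^{(k)})}\Big\}, \tag{7}$$
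and otherwise stay at $(\eta,s)$.

The likelihood cancels from (7), and no normalizing constant is needed. Moves of this type are due to Neal (2005); see also Karagiannis and Andrieu (2013). Our contribution is the analysis.

Let $P$ be the kernel of Algorithm 1, and let $\|P\|$ be its norm on mean-zero functions in $L^2(\pi_B)$. Put

$$\Omega=\text{vol}(B)\,\sup_s\pi_B(s),$$

where $\pi_B(s)$ is the marginal density of $s$. Define a starting law $\varpi$ as follows. Draw the $s_j$ independently, with densities proportional to $\exp(-b_je^{s_j})$ on $[s_j^-,s_j^+]$, and then draw $\eta\sim N(0,(2\Sigma)^{-1})$.

**Theorem 2.** *There is an absolute constant $C_0$ with the following property. Take any design, response, prior and box, let $\kappa\ge\sup_{s\in B}\kappa(s)$, and let $T\ge C_0\kappa N^2R^2$.*

1. *$P$ is reversible with respect to $\pi_B$, and*
$$\|P\|\le1-\frac1{100\,\Omega}.$$
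2. *We always have $\Omega\le\prod_j\{1+R_j(\alpha_j+N+b_je^{s_j^+})\}$. If the posterior is proper, then also*
$$\Omega\le\frac{1}{\Pi(s\in B)}\prod_{j=1}^rR_j\sqrt{\frac{\alpha_j}{2\pi}}.$$
3. *For $0<\epsilon<1$, we have $\|\varpi P^m-\pi_B\|_{TV}\le\epsilon$ as soon as*
$$m\ge100\,\Omega\Big\{2N\log(2\kappa)+\sum_j(\alpha_j+q_j)R_j+\log(1/\epsilon)\Big\}.$$

The proof is in Appendix C and rests on four lemmas in Appendix B. Nothing is assumed about the rank of $Z$, the source of the data, or the number and depth of the posterior modes.

**Remark 2.** By part 1, the stationary chain satisfies a central limit theorem for every $h\in L^2(\pi_B)$, with asymptotic variance at most $200\,\Omega\,\text{Var}(h)$ (Kipnis and Varadhan, 1986). For the data of Theorem 1, a fixed box contains both modes, and (6) and part 2 give $\kappa=O(n)$ and $\Omega=O(n)$. So Algorithm 1 runs in polynomial time on those data.

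Under the overlap conditions, the box can be chosen in advance and the truncation error can be absorbed.

**Corollary 1.** *Fix $r$ and hyperparameters such that, for each $j$, either $b_j>0$ or $a_j<0=b_j$. Suppose that the posterior is proper and that (O1) or (O2) holds. For $0<\epsilon\le1/2$, put $L_\epsilon=\log\{N(2+\|W\|)(2+\delta^{-1})/\epsilon\}$. With an explicit box, Algorithm 1 started from $\varpi$ returns a draw within total variation distance $\epsilon$ of the untruncated posterior after at most*

$$C\,\Big(1+\frac{\|W\|^2}{\delta^2}\Big)\,N^3\,L_\epsilon^{\,r+3}\,\sqrt{q_1\cdots q_r}$$

*sweeps. The constant $C$ depends only on $r$ and the hyperparameters.*

The box is given in Appendix D.

**Remark 3.** The corollary covers the settings of both geometric ergodicity theorems of Wang and Roy (2018), and it does not need the trace condition in their Theorem 3. A sweep takes $O(N^3)$ arithmetic operations and $O(N)$ univariate draws. Any positive lower bound on $\delta$ may be used in its place. One that is accurate to a factor $N$ is obtained by minimizing the $\ell^1$ norm of $(W^*\eta)_+$, or of $(\tilde W^*\tilde\eta)_+$, over each face of the unit cube. Each of these minimizations is a linear program.

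## 5 A matching lower bound

Let $\mathcal C_r$ be the class of data sets with a random-intercept design and $r$ factors such that

- $p+q\le n$ and $a_j=b_j=1$;
- the entries of $X$ are rationals of absolute value at most $n$, with denominators at most $n^7$;
- (O2) holds with $\delta\ge n^{-8}$.

By (5), these posteriors are proper. By Corollary 1, they can be sampled to any fixed accuracy in $O(n^{r/2+C})$ operations, where $C$ is an absolute constant.

For the lower bound we ask much less of an algorithm. Call a randomized algorithm a *sampler* if its output is within total variation distance $1/2$ of the law of a posterior draw of $\beta$, rounded to the nearest integer vector.

We use the randomized form of the strong exponential time hypothesis (SETH) of Impagliazzo and Paturi (2001). It states that for every $\epsilon>0$ there is a $k$ such that no bounded-error randomized algorithm decides $k$-SAT on $\nu$ variables in time $O(2^{(1-\epsilon)\nu})$.

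**Theorem 3.**

1. *Let $r\ge5$ and $\epsilon>0$. Under SETH, no sampler for $\mathcal C_r$ runs in time $O(n^{r/2-\epsilon})$.*
2. *Unless $\mathrm{NP}=\mathrm{RP}$, no sampler for $\bigcup_r\mathcal C_r$ runs in time polynomial in $n$.*

Appendix E gives the proof. Under SETH, the exponent of posterior sampling on $\mathcal C_r$ therefore lies between $r/2$ and $r/2+C$. As usual, the upper bound counts exact arithmetic operations and univariate draws, while the lower bound concerns ordinary finite-precision algorithms.

**Remark 4.** The two bounds have a common source. The posterior can resolve $\log\tau_j$ to about $q_j^{-1/2}$ and no further. This limits $\Omega$ in Theorem 2, and it also lets one variance component store about $\frac12\log_2q_j$ Boolean variables. Polygons inscribed in a convex curve, which our reduction uses, are a known device in hardness proofs for nonconvex optimization; see Knauer et al. (2015). Koehler et al. (2022) give a related sampling result, with cost exponential only in the rank, for approximately low-rank Ising models.

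## 6 Discussion

With unknown variance components, the standard samplers for probit linear mixed models can be exponentially slow on data generated by the model. An annealed move restores polynomial convergence, and its dependence on the number of variance components is essentially the best possible.

The results have limits. The polynomial in Corollary 1 is a worst-case guarantee, and we expect much smaller values of $T$ to suffice in practice. Its dependence on $1/\delta$ comes from the use of Albert–Chib sweeps. The responses in Theorem 3 are adversarial, and that theorem gives no bound for $r\le4$. It remains open whether the exponent $r/2$ can be lowered for data drawn from the model.

## Appendices

### A Proof of Theorem 1

Constants in this proof may depend on the true parameter and the prior, but not on $n$. Put $\lambda_j=(1+\sigma_j^2)^{1/2}$ for $j=1,2$, and $\lambda_0=(1+\sigma_1^2+\sigma_2^2)^{1/2}$. Integrate out the rare effects. Given

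$$\vartheta=(\beta,u_{11},u_{12},u_{21},u_{22},\sigma_1,\sigma_2),$$

the responses are independent. An observation of type $g$ has success probability $\Phi(z_g)$, where, for $k=1,2$,

$$z_{kk}=\beta+u_{1k}+u_{2k},\qquad z_{k*}=\frac{\beta+u_{1k}}{\lambda_2},\qquad z_{*k}=\frac{\beta+u_{2k}}{\lambda_1},\qquad z_{**}=\frac\beta{\lambda_0}.$$

So the likelihood depends on $\vartheta$ only through $z(\vartheta)\in\mathbb R^7$.

**Step 1: the map $z$ has two inverse branches.** Given $z$ and $\lambda=(\lambda_1,\lambda_2,\lambda_0)$, the last three formulas determine $\beta$ and the common effects. Hence the solutions of $z(\vartheta)=z$ correspond bijectively to the points $\lambda$ with $\lambda_1,\lambda_2>1$ and $\lambda_0>0$ that satisfy

$$z_{*k}\lambda_1+z_{k*}\lambda_2-z_{**}\lambda_0=z_{kk}\quad(k=1,2),\qquad \lambda_1^2+\lambda_2^2-\lambda_0^2=1. \tag{8}$$

Let $\lambda^\circ$ correspond to $(\sigma_1^\circ,\sigma_2^\circ)$, and let $\lambda^\circ+\Delta$ correspond to $(10\sigma_1^\circ,\sigma_2^\circ)$. Then $\Delta=(\Delta_1,0,\Delta_0)$ with $0<\Delta_0<\Delta_1$. Choose common effects $u^\dagger$ so that $z^\dagger=z(\beta^\circ,u^\dagger,\sigma^\circ)$ satisfies

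$$z^\dagger_{*1}=z^\dagger_{*2}=z^\dagger_{**}\Delta_0/\Delta_1,\qquad z^\dagger_{1*}=0,\qquad z^\dagger_{2*}=1.$$

Since $z^\dagger_{**}\neq0$, the two linear equations in (8) are independent at $z^\dagger$. Their solutions form the line $\lambda^\circ+t\Delta$. On this line the last equation in (8) is a quadratic in $t$, with leading coefficient $\Delta_1^2-\Delta_0^2>0$ and simple roots $t=0$ and $t=1$.

It follows that, on a small closed ball $U$ centred at $z^\dagger$, the equation $z(\vartheta)=z$ has exactly two solutions $\vartheta_1(z)$ and $\vartheta_2(z)$. They are smooth, and $\vartheta_k(U)\subset I_k$. Their Jacobians are nonsingular because $z\circ\vartheta_k$ is the identity. The prior restricted to $\vartheta_k(U)$ therefore induces a continuous positive density $\rho_k$ on $U$.

**Step 2: the posterior.** The true common effects have a positive density. So, with a fixed positive probability, the true vector $z^\circ$ lies in the ball with the same centre as $U$ and half its radius. Condition on such a $z^\circ$. The convergence statements below are uniform in it.

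With probability tending to one, type $(1,1)$ contains both a success and a failure. Write the likelihood as $\Phi(z_{11})\Phi(-z_{11})L(z)$. The factor $\Phi(z_{11})\Phi(-z_{11})$ has a finite integral against the prior, as one sees by integrating over $\beta$ first. Since $L\le1$, the posterior is proper.

The function $m^{-1}\log L$ is concave. It converges in probability, uniformly on compact sets, to

$$\sum_g\{\Phi(z_g^\circ)\log\Phi(z_g)+\Phi(-z_g^\circ)\log\Phi(-z_g)\},$$

which is strictly concave with its maximum at $z^\circ$. Hence there are $c_1,c_2>0$ such that, with probability tending to one,

$$\sup_{z\notin U}L(z)\le e^{-c_1m}\inf_{|z-z^\circ|\le c_2}L(z).$$

This gives $\Pi(z\notin U)\le Ce^{-c_1m}$. The posterior masses of $\vartheta_1(U)$ and $\vartheta_2(U)$ are integrals over $U$ of the same function, against $\rho_1$ and $\rho_2$. Their ratio is thus bounded above and below. This proves part 1.

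**Step 3: the chain.** Run either chain in stationarity. Given the current $\eta$, the current $\tau_1$ and the next $\tau_1$ are independent draws from (3). Their ratio is distributed as $G/G'$, where $G$ and $G'$ are independent $\text{Gamma}(\alpha_1,1)$ variables and $\alpha_1\ge3m/2$.

A step between $I_1$ and $I_2$ requires $G/G'\notin(1/4,4)$. By Chernoff's bound this has probability at most $Ce^{-c_3m}$. A step that ends outside $I_1\cup I_2$ has probability at most $Ce^{-c_1m}$. Take a union bound over the iterations, divide by $\Pi(I_k)$, and decrease $c$. This proves part 2. ∎

### B Four lemmas

Write $E_s$ for expectation under $\pi_s$. We use the bounds

$$\tfrac13e^{-x^2}\le\Phi(-x)\le e^{-x_+^2/2}. \tag{9}$$

The lower one follows from $(\log\Phi)''\ge-1$ by expanding at zero.

**Lemma 1.** *For every $s$, $E_sG_s(\eta)\le2N$.*

*Proof.* The function $V=-\log\ell+u^TDu/2$ is convex, and $V(0)=n\log2$. By (9), $V\ge G_s/2$, so $V$ grows quadratically by (6). Convexity gives $V(\eta)\le V(0)+\eta^T\nabla V(\eta)$. Integration by parts gives $E_s\,\eta^T\nabla V(\eta)=p+q$. Hence $E_sV\le N$. ∎

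The next lemma uses the following theorem (Kannan et al., 1995; Bobkov, 1999). There is an absolute constant $C$ such that, for every log-concave random vector $M$ and every smooth $h$,

$$\text{Var}\,h(M)\le C\,E|M-EM|^2\;E|\nabla h(M)|^2. \tag{10}$$

The argument is the one known for the proximal sampler under a Poincaré inequality; compare Chen et al. (2022).

**Lemma 2.** *The kernel $K_s$ is reversible and positive semidefinite on $L^2(\pi_s)$. Its spectral gap is at least $1/(C_1\kappa(s)N)$, for an absolute constant $C_1\geq 1$.*

*Proof.* Let $(\eta,v)$ have their joint posterior law given $s$. For a centred function $g$ of $\eta$, we have $\langle g,K_sg\rangle=\text{Var}\,E(g\mid v)$. Reversibility and positivity hold as for any DA kernel.

By (4), $\Sigma^{1/2}\eta=M+\xi$, where $M=\Sigma^{-1/2}W^Tv$ and $\xi$ is standard normal and independent of $v$. The law of $(\eta,v)$ is log-concave, so the law of $M$ is too. Lemma 1 gives $E|M|^2\le E_s\,\eta^T\Sigma\eta\le2\kappa(s)N$.

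Regard a bounded $g$ as a function of $M+\xi$, and put $h(x)=Eg(x+\xi)$. Then $\nabla h(x)=E[\xi g(x+\xi)]$, so Bessel's inequality gives $|\nabla h(x)|^2\le\text{Var}\,g(x+\xi)$. With $C'=2C\kappa(s)N$, inequality (10) yields

$$\text{Var}\,h(M)\le C'\,E\,\text{Var}(g\mid M)=C'\{\text{Var}\,g-\text{Var}\,h(M)\}.$$

Thus $\text{Var}\,h(M)\le\frac{C'}{1+C'}\text{Var}\,g$. Bounded functions are dense, so the gap is at least $1/(1+C')$. ∎

Put $\psi_s=\sqrt{\pi_s}$. This is a unit vector in $L^2(d\eta)$, whose norm we denote by $\|\cdot\|_2$.

**Lemma 3.** $\|\psi_s-\psi_{s'}\|_2\le\sqrt{N/2}\,\max_j|s_j-s_j'|$.

*Proof.* The derivative of $\psi_s$ in a direction $\Delta$ is $-\frac12(U-E_sU)\psi_s$, where $U=\sum_j\Delta_j\tau_j|u_j|^2/2$. Its squared norm is $\text{Var}_s(U)/4$.

By Prékopa's theorem, the marginal density of $u$ is $e^{-u^TDu/2}$ times a log-concave function. The Brascamp–Lieb (1976) inequality and Lemma 1 then give

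$$\text{Var}_sU\le E_s\,\nabla U^TD^{-1}\nabla U=E_s\sum_j\Delta_j^2\tau_j|u_j|^2\le2N\max_j\Delta_j^2 .$$

Integrate along the segment from $s$ to $s'$. ∎

Fix $s,s'\in B$, and let $k_i$ be the transition density of $K_{s^{(i)}}$. Define the forward and backward densities of the path $(\eta^{(0)},\dots,\eta^{(T-1)})$ by

$$F=\pi_s(\eta^{(0)})\prod_{i=1}^{T-1}k_i(\eta^{(i-1)},\eta^{(i)}),\qquad \tilde F=\pi_{s'}(\eta^{(T-1)})\prod_{i=1}^{T-1}k_i(\eta^{(i)},\eta^{(i-1)}).$$

The next lemma shows that they overlap. It is a discrete adiabatic estimate, in the spirit of Aharonov and Ta-Shma (2003).

**Lemma 4.** *Suppose that every $K_{s''}$ with $s''\in B$ has gap at least $\gamma$, and that $T\ge NR^2/\gamma$. Then $\int\min(F,\tilde F)\ge1/8$.*

*Proof.* Write $\psi_i=\psi_{s^{(i)}}$. By reversibility, $\{k_i(\eta,\eta')k_i(\eta',\eta)\}^{1/2}$ is the kernel of the self-adjoint operator $A_i=\psi_iK_{s^{(i)}}\psi_i^{-1}$ on $L^2(d\eta)$. This operator fixes $\psi_i$ and has norm at most $1-\gamma$ on the orthogonal complement of $\psi_i$. Moreover,

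$$\int\sqrt{F\tilde F}=\langle\psi_T,\ A_{T-1}\cdots A_1\psi_0\rangle .$$

Let $\varphi_0=\psi_0$ and $\varphi_i=A_i\varphi_{i-1}$ for $1\le i<T$. Write $\varphi_i=c_i\psi_i+e_i$ with $e_i\perp\psi_i$. Then $c_i=\langle\varphi_{i-1},\psi_i\rangle$, and we use this formula to define $c_T$ as well. Note that $c_0=1$, $e_0=0$, $|c_i|\le1$ and $c_T=\int\sqrt{F\tilde F}$.

By Lemma 3, $\|\psi_i-\psi_{i-1}\|_2\le\theta:=R\sqrt{N/2}/T$. The component of $\varphi_{i-1}$ orthogonal to $\psi_i$ has norm at most $\theta+\|e_{i-1}\|_2$. Therefore

$$\|e_i\|_2\le(1-\gamma)(\theta+\|e_{i-1}\|_2),$$

and by induction $\|e_i\|_2\le\theta(1-\gamma)/\gamma$. Next,

$$c_i=c_{i-1}\langle\psi_{i-1},\psi_i\rangle+\langle e_{i-1},\psi_i-\psi_{i-1}\rangle\ge c_{i-1}-\frac{\theta^2}2-\frac{\theta^2(1-\gamma)}\gamma\ge c_{i-1}-\frac{\theta^2}\gamma .$$

Hence $c_T\ge1-T\theta^2/\gamma\ge1/2$. Finally, the Cauchy–Schwarz inequality gives

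$$c_T^2\le\int\min(F,\tilde F)\int\max(F,\tilde F)\le2\int\min(F,\tilde F).\qquad∎$$

### C Proof of Theorem 2

Take $C_0=C_1$ and $\gamma=1/(C_1\kappa N)$. Then Lemma 4 applies, and $T\ge1/\gamma$.

**Part 1.** The argument is a two-level variance decomposition, of the kind used by Madras and Randall (2002) and Qin (2026). Write $P=(H+J)/2$, where $H$ makes $T$ sweeps at fixed $s$ and $J$ is the annealed move.

Since each $K_{s^{(i)}}$ is reversible, the product in (7) equals $\pi_B(s')\tilde F/(\pi_B(s)F)$. In stationarity, accepted moves therefore have density

$$\text{vol}(B)^{-1}\min\{\pi_B(s)F,\ \pi_B(s')\tilde F\} \tag{11}$$

in $(s,s',\text{path})$. This is unchanged when $s$ and $s'$ are exchanged and the path is reversed. So $J$ is reversible, and hence so is $P$.

Let $h\in L^2(\pi_B)$. Put $\bar h(s)=E_sh$ and $V=\int\text{Var}_s(h)\,\pi_B(s)\,ds$, so that $\text{Var}\,h=V+\text{Var}\,\bar h$. Denote the Dirichlet forms of $h$ by $\mathcal E_H$, $\mathcal E_J$ and $\mathcal E_P$. Lemma 2 gives

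$$\mathcal E_H\ge\{1-(1-\gamma)^T\}V\ge V/2.$$

Let $h_0=h(\eta^{(0)},s)$ and $h_1=h(\eta^{(T-1)},s')$. Then

$$\{\bar h(s)-\bar h(s')\}^2\le3\{\bar h(s)-h_0\}^2+3(h_0-h_1)^2+3\{h_1-\bar h(s')\}^2 .$$

Integrate this against $w(s,s')\min(F,\tilde F)$, where $w=\min\{\pi_B(s),\pi_B(s')\}/\text{vol}(B)$.

- We have $w\ge\pi_B(s)\pi_B(s')/\Omega$. By Lemma 4, the left side integrates to at least $\text{Var}(\bar h)/(4\Omega)$.
- The weight is at most (11), so the middle term contributes at most $6\mathcal E_J$.
- Under $F$ we have $\eta^{(0)}\sim\pi_s$, and $\int_B w\,ds'\le\pi_B(s)$. So the first term contributes at most $3V$. By symmetry, so does the last.

Thus $\text{Var}\,\bar h\le24\,\Omega(V+\mathcal E_J)$. Since $\Omega\ge1$,

$$\text{Var}\,h\le50\,\Omega(\mathcal E_H+\mathcal E_J)=100\,\Omega\,\mathcal E_P .$$

Because $H$ is positive semidefinite, the spectrum of $P$ lies in $[-1/2,1]$. The norm bound follows.

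**Part 2.** We have

$$\partial_j\log\pi_B(s)=\alpha_j-b_j\tau_j-E_s\tau_j|u_j|^2/2.$$

By Lemma 1, this is at most $L_j=\alpha_j+N+b_je^{s_j^+}$ in absolute value. Integrating away from a maximizer of $\pi_B(s)$ gives

$$1\ge\sup_s\pi_B(s)\prod_j\frac{1-e^{-L_jR_j}}{L_j}.$$

The first bound follows from $(1-e^{-x})/x\ge1/(1+x)$.

Now suppose that the posterior is proper. By (3), given $\eta$, the $s_j$ are independent translates of logarithms of $\text{Gamma}(\alpha_j,1)$ variables. The density of such a logarithm is at most $\alpha_j^{\alpha_j}e^{-\alpha_j}/\Gamma(\alpha_j)$, which is at most $\sqrt{\alpha_j/2\pi}$ by Stirling's inequality. Averaging over $\eta$ bounds the posterior density of $s$ by $\prod_j\sqrt{\alpha_j/2\pi}$. This gives the second bound.

**Part 3.** For $s\in B$, (9) implies

$$3^{-n}e^{-\eta^T\Sigma\eta}\le\ell(\eta)e^{-u^TDu/2}\le e^{-\eta^T\Sigma\eta/(2\kappa)} .$$

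Put $\omega(s)=e^{\sum_j\alpha_js_j}(\det\Sigma)^{-1/2}$. Use the left inequality for $f_s(\eta)$ and the right one for its integral. This gives

$$\frac{\varpi}{\pi_B}\le3^n(2\kappa)^{(p+q)/2}\,\frac{\max_B\omega}{\min_B\omega}.$$

Since $0\le\partial_j\log\det\Sigma\le q_j$, we have $|\partial_j\log\omega|\le\alpha_j+q_j$. Therefore

$$\log\sup\frac{\varpi}{\pi_B}\le2N\log(2\kappa)+\sum_j(\alpha_j+q_j)R_j.$$

Combine this with $\|\varpi P^m-\pi_B\|_{TV}\le\|P\|^m\sup(\varpi/\pi_B)$ and part 1. ∎

### D Proof of Corollary 1

Put $\epsilon'=\epsilon/(6r)$ and $K=2N/(\delta^2\epsilon')$. Let $\alpha_j'=\alpha_j$ under (O1), and $\alpha'_j=\alpha_j-1/2$ under (O2). Since $q_j$ is an integer, $\alpha_j'$ is bounded below by a positive number that depends only on $a_j$.

**Lower endpoints.** By Lemma 1 and Markov's inequality, outside an event of posterior probability $\epsilon'$ we have $|\eta|^2\le K$ under (O1), and $|\tilde\eta|^2\le K$ under (O2). Off that event, the rate of the gamma law in (3) or (5) is at most $b_j+K/2$. A $\text{Gamma}(\alpha,1)$ variable is less than $x$ with probability at most $x^\alpha/\Gamma(\alpha+1)\le2x^\alpha$. So with

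$$e^{s_j^-}=\frac{(\epsilon'/2)^{1/\alpha_j'}}{b_j+K/2}$$

we have $\Pi(s_j<s_j^-)\le2\epsilon'$.

**Upper endpoints.** If $b_j>0$, then (3) gives $E\tau_j\le\alpha_j/b_j$. Take $e^{s_j^+}=\alpha_j/(b_j\epsilon')$, so that $\Pi(s_j>s_j^+)\le\epsilon'$.

Suppose instead that $a_j<0=b_j$. Given the other precisions, $\tau_j$ has density proportional to $\tau_j^{a_j-1}\Lambda(\tau_j)$. Here $\Lambda=\int E\,\ell(\beta,u)\,d\beta$ with $u\sim N(0,D^{-1})$.

Lowering $\tau_j$ from $t'$ to $t$ adds to $u_j$ an independent centred normal vector $\xi$, with covariance at most $t^{-1}I$. Since $(\log\Phi)''\ge-1$, this changes $\log\ell$ by at least a linear function of $\xi$ minus $|Z_j\xi|^2/2$. By Jensen's inequality,

$$\Lambda(t)\ge\Lambda(t')\exp\{-\text{tr}(Z_j^TZ_j)/(2t)\}.$$

So $\Lambda(t')\le2\Lambda(t)$ whenever $t'\ge t\ge t_0:=1+\text{tr}(Z^TZ)$. Comparing the masses of $(t,\infty)$ and $(t_0,t)$ gives

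$$\Pi(\tau_j>t)\le\frac2{(t/t_0)^{|a_j|}-1}.$$

Take $e^{s_j^+}=t_0(1+2/\epsilon')^{1/|a_j|}$. Again $\Pi(s_j>s_j^+)\le\epsilon'$.

**Cost.** The resulting box has $\Pi(s\notin B)\le\epsilon/2$ and $|s_j^\pm|\le CL_\epsilon$. Apply Theorem 2 with accuracy $\epsilon/2$ and $\kappa=1+\|W\|^2/\delta^2$. We may take $T\le C\kappa N^2L_\epsilon^2$. Also $\Omega\le CL_\epsilon^r\sqrt{q_1\cdots q_r}$, and $C\,\Omega NL_\epsilon$ iterations suffice. Each iteration uses at most $T$ sweeps. ∎

### E Proof of Theorem 3

Take a formula in conjunctive normal form on $\nu=rL$ variables, divided into $r$ blocks of size $L$. We may assume that $\nu$ is large and that no clause repeats a variable. Set

$$M=2^L,\qquad Q=C_*\nu^3M^2,\qquad \rho=1/Q,\qquad\theta=\frac1{20\nu M^2},$$

where $C_*$ is a large absolute integer. Below, $C$ denotes absolute constants that do not depend on $C_*$.

**Step 1: a system of linear inequalities.** For $0\le k<M$, let $\omega_k=1+k/M$, and let $e(k)\in\{0,1\}^L$ be the binary expansion of $k$. Define the affine function

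$$\text{Ham}_k(e)=\sum_{l:\,e(k)_l=0}e_l+\sum_{l:\,e(k)_l=1}(1-e_l).$$

Consider the following system (S) in the unknowns $z=(g_j,h_j,e_j)_{j\le r}$, where $g_j,h_j\in\mathbb R$ and $e_j\in\mathbb R^L$.

- **(S1)** $\omega_0\le g_j\le\omega_{M-1}$, $\ h_j\le4$, $\ 0\le e_{jl}\le1$.
- **(S2)** $h_j\ge(\omega_k+\omega_{k+1})g_j-\omega_k\omega_{k+1}$ for $0\le k\le M-2$.
- **(S3)** $\text{Ham}_k(e_j)\le LM^2(h_j-2\omega_kg_j+\omega_k^2)$ for $0\le k\le M-1$.
- **(S4)** In each clause, the literals, read as $e_{jl}$ or $1-e_{jl}$, sum to at least 1.

A satisfying assignment whose $j$th block is $e(k_j)$ gives a solution $z^*$ of (S), with $g_j=\omega_{k_j}$, $h_j=g_j^2$ and $e_j=e(k_j)$. The next lemma is an approximate converse.

**Lemma 5.** *Suppose that $z$ violates no inequality of (S) by more than $2\rho$. Then $g_j,h_j\in[1/2,5]$ and $h_j\ge g_j^2-6\rho$ for every $j$. If also $h_j-g_j^2\le\theta$ for every $j$, then $(e_1,\dots,e_r)$ is within $\ell^1$ distance $1/4$ of a satisfying assignment.*

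*Proof.* Let $\omega_{k_j}$ be a grid point nearest to $g_j$, at distance $\Delta_j$. Inequality (S2) gives

$$h_j-g_j^2\ge(g_j-\omega_k)(\omega_{k+1}-g_j)-2\rho.$$

If $g_j$ lies in a grid interval, use that interval to get $h_j-g_j^2\ge\Delta_j^2-2\rho$. Otherwise $\Delta_j\le2\rho$, and the nearest interval gives $h_j-g_j^2\ge-4\rho$. In both cases $h_j-g_j^2\ge\Delta_j^2-6\rho$. With (S1), this proves the first claims.

If $h_j-g_j^2\le\theta$, then

$$h_j-2\omega_{k_j}g_j+\omega_{k_j}^2=h_j-g_j^2+\Delta_j^2\le2\theta+6\rho.$$

Each summand of $\text{Ham}_{k_j}(e_j)$ is at least $-2\rho$. So (S3) gives

$$\sum_j\|e_j-e(k_j)\|_1\le\nu M^2(2\theta+6\rho)+2r\rho+4\nu\rho\le\tfrac14 .$$

By (S4), every clause has sum at least $3/4-2\rho>0$ at the assignment $(e(k_j))_j$. So every clause is satisfied. ∎

**Step 2: the data set.** Introduce further unknowns $d_{jk}$ for $k\le Q$ and $o_{jk}$ for $k\le2Q$, and put $\zeta=(z,d,o)$. Let $\lambda_i(\zeta)\ge0$, $i=1,\dots,n-4$, be the following affine inequalities:

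- those of (S), each relaxed by $\rho$;
- $h_j\le d_{jk}\le h_j+\rho$;
- $0\le o_{jk}\le g_j$.

This defines $n$. Let $\Lambda_i(t,\xi)$ be the linear form with $\Lambda_i(t,t\zeta)=t\lambda_i(\zeta)$.

Factor $j$ of the design has levels $0,1,\dots,Q$, with 0 as its first level. We identify $\tilde\eta$ with $(\mu,t,\xi)$ as follows. The coordinate $\mu$ is the intercept plus $\sum_ju_{j0}$. The coordinate of $\xi$ that corresponds to $d_{jk}$ is $u_{jk}-u_{j0}$. The number $t$ and all other coordinates of $\xi$ are fixed effects.

Each $\Lambda_i$ involves at most one $d$-coordinate, with coefficient $\pm1$. We create one observation for each $i$. It is at level $k$ of factor $j$ if $d_{jk}$ is involved, and at level 0 of every other factor. If the coefficient is $-1$, choose its covariates so that the linear predictor is $\mu-\Lambda_i$, and set $y=0$. Otherwise make the predictor $\mu+\Lambda_i$, and set $y=1$. In either case the likelihood factor has the form $\Phi(\Lambda_i\pm\mu)$.

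Add four observations at level 0 of all factors, with total likelihood factor

$$\Phi(\mu)\Phi(-\mu)\Phi(\mu+t/H)\Phi(-\mu-t/H),\qquad H=n^7 .$$

Let $A$ be the largest coordinate of $(\tilde W^*\tilde\eta)_+$. Then $|\mu|\le A$, $|t|\le2HA$, and $\Lambda_i\ge-2A$ for all $i$. Adding the two inequalities for a single $e_{jl}$ gives $t\geq-4A$. The inequalities (S1), (S2) and those for $d$ and $o$ bound every coordinate of $\xi$ from both sides. Thus

$$t\ge-4A,\qquad\|\xi\|_\infty\le C(|t|+A). \tag{12}$$

Hence $|\tilde\eta|\le C\sqrt n\,HA$, and $\delta\ge n^{-8}$. The conditions on $p+q$ and on the entries of $X$ are immediate from the construction. So the data set belongs to $\mathcal C_r$.

**Step 3: the posterior finds a satisfying assignment.** Suppose that the formula is satisfiable. Put $A_0=20\sqrt n$, $t_0=2A_0Q^2$ and $\mathcal G=\{A\le A_0\}$. Since $N\le2n$, Lemma 1 gives $\Pi(\mathcal G^c)\le1/100$.

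Fix $|\mu|\le A_0$ and $t\ge t_0$. By (5), the conditional density of $\zeta=\xi/t$ is proportional to

$$F(\zeta)=\prod_i\Phi(t\lambda_i(\zeta)\pm\mu)\prod_j\{1+t^2S(d_j)/2\}^{-1-Q/2},$$

where

$$S(d_j)=\sum_k(d_{jk}-\bar d_j)^2+\frac Q{Q+1}\bar d_j^{\,2}.$$

Let $\mathcal K$ be the set on which every $\lambda_i\ge-\rho^2$. On $\mathcal G$ we have $\zeta\in\mathcal K$, and Lemma 5 applies on $\mathcal K$. There $d_{jk}=h_j+O(\rho)$, so $S(d_j)=h_j^2\{1+O(1/Q)\}$. Since $t\ge Q$, the $j$th factor in the second product of $F$ is within an absolute constant factor of

$$(t^2/2)^{-1-Q/2}h_j^{-Q}.$$

Put $\Gamma_t=\{\rho^Q(t^2/2)^{-1-Q/2}\}^r$.

*Upper bound.* Let $\mathcal B$ be the part of $\mathcal K$ on which $h_j-g_j^2>\theta$ for some $j$. On $\mathcal K$, each $d_{jk}$ ranges over an interval of length $\rho+2\rho^2$, and each $o_{jk}$ over one of length $g_j+2\rho^2$. Integrating $F$ over $d$ and $o$ therefore gives at most

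$$C^r\,\Gamma_t\prod_j(g_j^2/h_j)^Q .$$

By Lemma 5, each factor $(g_j^2/h_j)^Q$ is at most $C$. On $\mathcal B$, one of them is at most $e^{-Q\theta/5}$. The range of $z$ has volume at most $C^\nu$. Hence

$$\int_{\mathcal B}F\le C^\nu\,\Gamma_t\,e^{-C_*\nu^2/100}. \tag{13}$$

*Lower bound.* Restrict to

$$\|z-z^*\|_\infty\le\rho^2,\qquad d_{jk}\in[h_j+\rho^2,\ h_j+\rho-\rho^2],\qquad o_{jk}\in[\rho^2,\ g_j-\rho^2].$$

The coefficient vectors in (S) have $\ell^1$ norm at most $6\nu M^2\le Q/2$. So every $\lambda_i\ge\rho^2$ on this set, and $t\lambda_i\pm\mu\ge A_0$. The first product in $F$ is then at least $1-ne^{-A_0^2/2}\ge1/2$. Also $g_j^2/h_j=1+O(\rho^2)$. Since $z$ has $\nu+2r\le3\nu$ coordinates,

$$\int F\ge C^{-\nu}\,\Gamma_t\,Q^{-6\nu}. \tag{14}$$

We have $\log Q\le\log C_*+5\nu$. For $C_*$ large enough, (13) and (14) therefore give $\Pi(\zeta\in\mathcal B\mid\mu,t)\le1/100$.

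*Small values of $t$.* Use the unnormalized density in (5), which is at most 1. The dimension of $\tilde\eta$ is $2+\nu+2r+3rQ\le4rQ$. By (12), the set $\mathcal G\cap\{t<t_0\}$ has mass at most $(Ct_0)^{4rQ}$.

To bound the total mass from below, integrate (14) over $|\mu|\le1$ and $H\le t\le2H$. On this range the four extra likelihood factors are bounded below, and the Jacobian of $\xi=t\zeta$ is at least $H^{3rQ+2r}$. Also

$$\Gamma_t\ge(2Q)^{-rQ}H^{-rQ-2r}.$$

So the total mass is at least $\{H^2/(CQ^2)\}^{rQ}$. Since $t_0^4Q^2\le Cn^{12}$ and $H^2=n^{14}$,

$$\Pi(\mathcal G\cap\{t<t_0\})\le(C/n^2)^{rQ}\le1/100 .$$

Combining the three exceptional events, with posterior probability at least $0.97$ we have $t\ge t_0$ and $\zeta\in\mathcal K\setminus\mathcal B$. On this event, Lemma 5 shows that a satisfying assignment is obtained by setting variable $(j,l)$ to 1 exactly when the fixed effect $te_{jl}$ exceeds $t/2$. Each of these comparisons has margin at least $t/4>1$. So rounding $\beta$ to integers does not affect it.

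**Step 4: running time.** Construct the data set, run the sampler, decode its output and test the assignment. If the formula is satisfiable, this succeeds with probability at least $0.47$. If it is not, the test always fails. Repetition gives a bounded-error algorithm.

For part 1, fix $r\ge5$ and $k$, and pad $\nu$ to a multiple of $r$. A $k$-SAT formula has at most $(2\nu+1)^k$ distinct clauses, so $n=O(\nu^32^{2\nu/r})$. Writing down the data takes time $2^{4\nu/r}\,\text{poly}(\nu)$. A sampler that runs in time $O(n^{r/2-\epsilon})$ takes time $2^{(1-2\epsilon/r)\nu}\,\text{poly}(\nu)$. Both exponents are below $\nu$ by a fixed fraction that does not depend on $k$. This contradicts SETH.

For part 2, apply the construction to 3-SAT with $L=1$ and $r=\nu$. Then $n$ is polynomial in $\nu$, so a polynomial-time sampler would place 3-SAT in RP. ∎
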